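# Convexity characterizes what can be learned from one trajectory of a dynamical system

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dynamical system is often known only through one record of a few noisy variables. We determine which quantities can be learned from such a record, for every class of ergodic systems and every target. A quantity can be learned in one limit if and only if it is a continuous function of countably many convex, upper semicontinuous functionals of the law of the observations. It can be learned in $k$ successive limits if and only if it is a function of Baire class $k-1$ of such functionals. Randomization and identifiable noise of known law do not change the number of limits, and any success probability above one half can be raised to one. For finite alphabets, the criterion settles which hypotheses about ergodic processes admit strongly consistent tests. We use it to find exact limit counts for Koopman spectral problems. For example, the least error of a nonlinear forecast needs one limit, whereas that of a linear forecast needs two. For convergence in probability on closed classes, we prove that adversarial families are the only obstruction.

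---

Colbrook, Mezić and Stepanenko [1] asked when the behavior of a dynamical system can be learned reliably from data. They measured difficulty by the Solvability Complexity Index (SCI) [2], the least number of successive limits that an algorithm needs, and classified several spectral problems for Koopman operators (see also [3]). Their algorithms evaluate the dynamics at chosen full states, and their lower bounds are constructed problem by problem. They name necessary and sufficient conditions, and partial measurements, as further goals.

An observer of a climate or a heartbeat cannot choose the state, see all of it, or restart the experiment. The question then becomes: *Given a class of systems and a quantity of interest, how many limits are needed to learn it from one partially observed trajectory?* We answer it for ergodic systems with:

- **A necessary and sufficient condition.** It covers every class, every target and every finite number of limits. It refers only to the laws of the observed processes, and its proof supplies an algorithm.
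- **The cost of having one trajectory.** Independent runs save at most one limit, and this saving occurs at every level. We locate six Koopman and forecasting problems in both hierarchies.
- **Completeness of adversaries.** For convergence in probability on a closed class, either a learner exists or a compact adversarial family does. This mode of convergence is strictly weaker than almost sure learning.

For independent samples, topological criteria go back to Le Cam and Schwartz [4] and to Dembo and Peres [5]; see also [6]. For ergodic processes, Nobel [7] proved that hypotheses lying in disjoint $\sigma$-compact sets of ergodic laws can be tested. Ryabko [8] characterized the hypotheses that can be tested against their complement at a prescribed level. His monograph [9] leaves open the characterization of asymptotically consistent tests, and asks whether weak and strong consistency are equivalent. We answer the first question for strong consistency, and the second in the negative.

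Ornstein and Weiss [10] showed that the only learnable isomorphism invariants of finite-valued ergodic processes are continuous functions of entropy. Gutman and Hochman [11] obtained impossibility results for further classes. Recent finite-sample guarantees for Koopman learning from one trajectory assume quantitative ergodicity [12]. To our knowledge, no necessary and sufficient condition for general classes and targets was known.

### Dynamical setup

Let $F$ be an ergodic, measure-preserving map of a probability space. Let $g$ be a measurable observable with values in a compact metric space $A$, such as a finite set or the extended real line. A random initial state $x$ produces the series
$$y_t=g(F^tx),\qquad t=0,1,2,\dots$$
The data can reveal only the law $\mu$ of this series. We therefore describe a learning problem by a set $\Omega$ of ergodic laws and a target $\Xi:\Omega\to\mathcal M$, where $\mathcal M$ is a complete separable metric space. The learner sees one sample path, to arbitrary finite precision and possibly through a noisy sensor.

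Write $\mathcal S$ for the compact convex set of all stationary laws, ergodic or not. A *gauge* is a bounded, convex, upper semicontinuous function $u:\mathcal S\to\mathbb R$. The entropy of a finite-valued process is an example.

## Results

### A criterion for learning

Our main result (Theorem 2.1) is the following.

> *A target can be learned from one trajectory in $k$ limits if and only if $\Xi(\mu)=\Theta(u_1(\mu),u_2(\mu),\dots)$ on $\Omega$, for some gauges $u_i$ and some map $\Theta$ of Baire class $k-1$. For one limit, $\Theta$ is continuous.*

The theorem of [10] says that learnable invariants are continuous functions of entropy. The criterion extends this picture to all learnable quantities, with gauges in the role of entropy.

The condition does not mention the sensor, so additive noise of known law never costs a limit, however large it is. Moreover, whenever the condition fails, every randomized procedure succeeds with probability at most one half on some system. In this data model, the 50% barrier found in [1] thus accompanies every impossibility result.

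For two hypotheses $H_0,H_1$, the criterion reads as follows. *A strongly consistent test exists if and only if there are gauges $u_0,u_1\ge0$ with $u_i>0$ on $H_i$ and $u_i=0$ on $H_{1-i}$.*

### One trajectory or many

With independent runs, the same criterion holds with the word "convex" deleted (Theorem 2.6). Convexity is therefore exactly the price of a single trajectory. It reflects the fact that an ergodic system can imitate a mixture of other systems by switching slowly between them.

### Koopman spectra from partial observations

For $A=[-1,1]$, let $\sigma$ be the spectral measure of $g$ under the Koopman operator. Its atoms are the eigenvalues present in the observable. Theorem 2.7 gives the following exact counts over all ergodic systems.

| Target | One trajectory | Independent runs |
|---|---|---|
| $\sigma$, and its support in the Hausdorff metric | 1 | 1 |
| Energy of the $m$ strongest eigenvalues, $m$ fixed | 1 | 1 |
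| Least one-step error of a nonlinear forecast | 1 | 1 |
| Least one-step error of a linear forecast | **2** | **1** |
| Total energy of the eigenvalues | 2 | 2 |
| Is $\sigma$ purely atomic? | 3 | 3 |

**Table 1.** Numbers of limits. The first three rows illustrate the criterion and include known facts; for the third, see [13].

The fourth row concerns the residual that linear delay models, such as Hankel DMD [14], approach as the number of delays grows. No single limit estimates it for all systems. Indeed, no single limit distinguishes a flat spectrum from a purely atomic one. The last row asks whether the Koopman mode expansion of $g$ is exact.

### Adversaries are the only obstruction

Suppose that $\Omega$ consists of all ergodic laws on a closed set of sequences. Each stationary law then induces a distribution of answers, namely that of $\Xi$ over its ergodic components. Call a nonempty compact set of stationary laws *adversarial* if this distribution, restricted to the set, is nowhere continuous. The target can be learned in probability if and only if there is no adversarial set (Theorem 2.8). Almost sure learning can still fail, because small chances of error at successive time scales can accumulate (Theorem 2.9).

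## Discussion

The criterion turns a question about all possible algorithms into a question about functions on a convex set. To prove that a quantity is learnable, it is enough to exhibit gauges, and no estimator or mixing rate has to be analyzed.

The results have limits. As in [1], algorithms are general, meaning that they are restricted only by reading finitely much data. We make no claim about computability or convergence rates. The trajectory is assumed stationary, so transients are excluded. The characterization of convergence in probability is proved only for closed classes. It remains open to extend it to arbitrary classes, and to treat a fixed number of runs and controlled systems.

## Methods

### Upper bounds: Averages of decreasing observables

On ergodic laws, every gauge is the limit of the means of a pointwise decreasing sequence of continuous observables. This is a dynamical form of the Choquet–Meyer theorem on envelopes of convex functions on a simplex [15], and we prove it directly. Monotonicity lets the index of the observable and the length of the record grow together, as in Maker's ergodic theorem [16]. Two limits then merge into one.

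### Lower bounds: Adversarial mixtures

The probability of a closed event depends affinely and upper semicontinuously on the law, so every learner produces gauges. We then apply Baire category, as in [11], to compact sets that contain nonergodic laws. Mixtures in these sets play the part of the sudden changes in [1].

---

# Supplementary Material

## 1. The computational setup

**Laws.** Fix a closed set $\mathcal Y\subset A^{\mathbb N}$ with $T\mathcal Y\subset\mathcal Y$, where $T$ is the shift. The default is $\mathcal Y=A^{\mathbb N}$. Let $\mathcal S$ be the set of $T$-invariant probability measures on $\mathcal Y$, with the weak topology. Its extreme points form the $G_\delta$ set $\mathcal E$ of ergodic laws. The class $\Omega$ is an arbitrary subset of $\mathcal E$.

We write $W_\nu$ for the ergodic decomposition of $\nu$, and set
$$\nu(\varphi)=\int\varphi\,d\nu,\qquad e_n(y)=\frac1n\sum_{t<n}\delta_{T^ty}.$$
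Since $|e_n(y)(\varphi\circ T-\varphi)|\le2\|\varphi\|_\infty/n$, the measures $e_n(y)$ approach $\mathcal S$ uniformly in $y$.

**Sensors.** A sensor is a weakly continuous Markov kernel $\kappa$ from $A$ to a compact metric space $Z$ that is injective on finite signed measures. Given $y$, its outputs $z_t\sim\kappa(y_t)$ are independent. The identity is a sensor. So is additive noise of any law when $A=[-1,1]$. To see this, note that the characteristic function of the noise is nonzero near $0$, while a measure on $A$ has an entire Fourier transform.

**Records.** For every $t$ and $m$, the learner may request a point of a fixed finite net in $Z$ that lies within $2^{-m}$ of $z_t$. This point is drawn independently, with probabilities given by a continuous partition of unity. Our upper bounds hold for every other rounding rule too. The *record* consists of all these readings and a sequence of fair coin tosses. It lies in a countable product $\mathcal R$ of finite sets.

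Let $\mathbb P_y$ be the law of the record, and put $\mathbb P_\nu=\int\mathbb P_y\,d\nu(y)$. Probabilities of cylinders are continuous in $y$. A closed set is a decreasing intersection of finite unions of cylinders. Hence
$$\nu\mapsto\mathbb P_\nu(C)\ \text{ is affine and upper semicontinuous for every closed }C\subset\mathcal R.\tag{1}$$

**Towers.** An *algorithm* reads entries of the record. If it halts, it returns a point of $\mathcal M$ determined by the finitely many entries read. A *tower of height $k$* is a family of algorithms $\Gamma_{n_k,\dots,n_1}$. It *succeeds* if they halt, the successive limits exist, and
$$\lim_{n_k\to\infty}\cdots\lim_{n_1\to\infty}\Gamma_{n_k,\dots,n_1}=\Xi(\mu).$$
Let $\mathrm{SCI}_{\rm traj}(\Xi)$ be the least $k\ge1$ for which some tower succeeds $\mathbb P_\mu$-almost surely for every $\mu\in\Omega$. Define $\mathrm{SCI}_{\rm runs}(\Xi)$ in the same way, with infinitely many independent noise-free paths of law $\mu$ as data.

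**Results used.** A map is *$\Sigma^0_k$-measurable*, or of Baire class $k-1$, if preimages of open sets belong to the Borel class $\Sigma^0_k$. Here $\Sigma^0_1$ consists of the open sets and $\Sigma^0_2$ of the $F_\sigma$ sets. Target spaces below are separable and metric.

- **(F1)** A $\Sigma^0_{k+1}$-measurable map on a zero-dimensional separable metric space is a $k$-fold iterated pointwise limit of continuous maps [17, 24.3 and 24.10].
- **(F2)** A map on a compact metric space is $\Sigma^0_2$-measurable if and only if its restriction to each nonempty closed set has a point of continuity [17, 24.15].
- **(F3)** A bounded affine function of Baire class one on a metrizable compact convex set is the pointwise limit of a bounded sequence of continuous affine functions (Mokobodzki; see [15, Chapter 4]).
- **(F4)** An inverse limit of a sequence of finite-dimensional simplices under affine surjections is a metrizable Choquet simplex [15]. Every such simplex is affinely homeomorphic to $\mathcal S$ for some binary subshift [18].

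We also use one standard construction on the full shift. For $\nu\in\mathcal S$, concatenate independent words distributed as $(y_0,\dots,y_{L-1})$, and shift by a uniform offset in $\{0,\dots,L-1\}$. The resulting law $\nu^{[L]}$ is ergodic, has the same one-letter marginal as $\nu$, and tends to $\nu$ as $L\to\infty$.

## 2. Theorems on what can and cannot be learned

### 2.1 The criterion

**Theorem 2.1.** *For any sensor, any $\Omega\subset\mathcal E$, any $\Xi:\Omega\to\mathcal M$ and any $k\ge1$, the following are equivalent.*

*(a) Some tower of height $k$ succeeds with probability greater than $1/2$ for every $\mu\in\Omega$.*

*(b) There are gauges $u=(u_1,u_2,\dots)$ and a $\Sigma^0_k$-measurable map $\Theta$ on $u(\Omega)\subset\mathbb R^{\mathbb N}$ such that $\Xi=\Theta\circ u$ on $\Omega$.*

*(c) Some tower of height $k$ that uses no coins succeeds almost surely for every $\mu\in\Omega$.*

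The main ingredient is the following representation of gauges.

**Proposition 2.2.** *For every gauge $u$, there are continuous functions $\psi_1\ge\psi_2\ge\cdots$ on $\mathcal Y$ such that $\mu(\psi_j)\downarrow u(\mu)$ for all $\mu\in\mathcal E$. Consequently, for every sequence $j(N)\to\infty$ and every $\mu\in\mathcal E$,*
$$e_N(y)(\psi_{j(N)})\to u(\mu)\quad\text{for }\mu\text{-almost every }y.\tag{2}$$

*Proof.* Let $\mathcal A=\{\varphi\in C(\mathcal Y):\nu(\varphi)>u(\nu)\text{ for all }\nu\in\mathcal S\}$.

**Step 1: If $\mu$ is ergodic, then $\inf_{\varphi\in\mathcal A}\mu(\varphi)=u(\mu)$.** Metrize the weak topology by $D(\rho,\rho')=\sum_i2^{-i}|\rho(h_i)-\rho'(h_i)|$, with $(h_i)$ dense in the unit ball of $C(\mathcal Y)$. Fix $a>u(\mu)$. By upper semicontinuity, there is $r>0$ such that $u(\nu)<a$ whenever $D(\nu,\mu)<r$. Choose $K>0$ with $a+Kr>\sup u$, and set
$$\varphi_n(y)=a+K\,D(e_n(y),\mu).$$
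For $\nu\in\mathcal S$, the mean of $e_n$ under $\nu$ is $\nu$. Hence $\nu(\varphi_n)\ge a+KD(\nu,\mu)>u(\nu)$, so $\varphi_n\in\mathcal A$. Birkhoff's theorem gives $\mu(\varphi_n)\to a$.

**Step 2: Jensen's inequality holds for $u$.** Let $\rho$ be a random element of $\mathcal S$ with mean $\nu$. Let $\rho_j$ be its conditional expectations along an increasing, generating sequence of finite partitions. Convexity gives $u(\nu)\le\mathbb E\,u(\rho_j)$. Since $\rho_j\to\rho$ almost surely, upper semicontinuity and Fatou's lemma give $u(\nu)\le\mathbb E\,u(\rho)$.

**Step 3: Given $\varphi,\varphi'\in\mathcal A$, there is $\psi\in\mathcal A$ with $\psi\le\varphi$ pointwise and $\nu(\psi)\le\nu(\varphi')$ on $\mathcal S$.** Put
$$\psi^{(n)}(y)=\varphi(y)-\big(e_n(y)(\varphi)-e_n(y)(\varphi')\big)_+.$$
Then $\psi^{(n)}\le\varphi$. For $\nu\in\mathcal S$, invariance gives
$$\nu(\psi^{(n)})=\int\min\{e_n(y)(\varphi),e_n(y)(\varphi')\}\,d\nu(y)\le\nu(\varphi').$$
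It remains to show that $\psi^{(n)}\in\mathcal A$ for some $n$.

Suppose instead that for every $n$ there is $\nu_n\in\mathcal S$ with $\nu_n(\psi^{(n)})\le u(\nu_n)$. Let $Q_n$ be the law of $e_n(y)$ when $y\sim\nu_n$. Along a subsequence, $Q_n\to Q$ and $\nu_n\to\nu$. The measure $Q$ is carried by $\mathcal S$ and has mean $\nu$. By upper semicontinuity and Step 2,
$$\int\min\{\rho(\varphi),\rho(\varphi')\}\,dQ(\rho)=\lim\nu_n(\psi^{(n)})\le u(\nu)\le\int u(\rho)\,dQ(\rho).$$
This is impossible, because the first integrand is strictly larger than $u(\rho)$ at every $\rho\in\mathcal S$.

**Step 4: Conclusion.** Take a dense sequence $(\varphi_j)$ in $\mathcal A$. Set $\psi_1=\varphi_1$, and obtain $\psi_{j+1}$ by applying Step 3 to $\psi_j$ and $\varphi_{j+1}$. Step 1 gives $\mu(\psi_j)\downarrow u(\mu)$ on $\mathcal E$.

By monotone convergence, $G=\inf_j\psi_j$ is $\mu$-integrable and $\mu(G)=u(\mu)$. For fixed $j$ and large $N$,
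$$e_N(y)(G)\le e_N(y)(\psi_{j(N)})\le e_N(y)(\psi_j).$$
Apply Birkhoff's theorem to the outer terms and let $j\to\infty$. This proves (2). ∎

**Lemma 2.3.** *For $\psi\in C(\mathcal Y)$ and $\epsilon>0$, there are real-valued algorithms $a_N$, each reading a fixed finite set of entries, and constants $C,c>0$ such that*
$$\mathbb P_y\big(|a_N-e_N(y)(\psi)|>\epsilon\big)\le Ce^{-cN}\qquad\text{for all }y\text{ and }N.$$

*Proof.* The functions $(\kappa h)(a)=\int h\,d\kappa(a)$, with $h\in C(Z)$, are dense in $C(A)$ by injectivity and the Hahn–Banach theorem. Hence the products $\prod_{t<L}(\kappa h_t)(y_t)$ span a dense subspace of $C(\mathcal Y)$. Each product equals $\mathbb E_y\prod_{t<L}h_t(z_t)$. So there are $L$ and $\tilde\psi\in C(Z^L)$ with
$$|\mathbb E_y\tilde\psi(z_0,\dots,z_{L-1})-\psi(y)|\le\epsilon/3\quad\text{for all }y.$$
Let $a_N$ be the average of $\tilde\psi(z_t,\dots,z_{t+L-1})$ over $t<N$, evaluated to within $\epsilon/3$ from rounded readings. Given $y$, the exact terms split into $L$ families of independent bounded variables. Hoeffding's inequality completes the proof. ∎

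**Lemma 2.4.** *For a tower $\Gamma$ of height $k$ and an open set $U\subset\mathcal M$, there is a $\Sigma^0_{k+1}$ set $B(\Gamma,U)\subset\mathcal R$ with the following property. A record on which $\Gamma$ converges lies in $B(\Gamma,U)$ if and only if the limit lies in $U$.*

*Proof.* For a single algorithm ($k=0$), take the open set on which it halts with output in $U$. For $k\ge1$, let $\Gamma_n$ be the tower with outermost index $n$, and let $V_m=\{p:\operatorname{dist}(p,\mathcal M\setminus U)<1/m\}$. Inductively, take
$$B(\Gamma,U)=\bigcup_{m,N}\ \bigcap_{n\ge N}\big(\mathcal R\setminus B(\Gamma_n,V_m)\big).\qquad∎$$

*Proof of Theorem 2.1.* Clearly (c) implies (a).

**Step 1: (a) implies (b).** Put $H(B,a)=\{\mu\in\Omega:\mathbb P_\mu(B)>a\}$. We claim that if $B\in\Sigma^0_{k+1}$, then $H(B,a)$ is $\Sigma^0_k$ in the topology induced by some countable family of gauges.

Write $B$ as an increasing union of $\Pi^0_k$ sets $B_j$. If $k=1$, each $\nu\mapsto\mathbb P_\nu(B_j)$ is a gauge by (1), and $H(B,a)=\bigcup_jH(B_j,a)$ is open in the induced topology. If $k>1$, the claim follows by induction from
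$$H(B,a)=\bigcup_j\ \bigcup_{a'>a,\ a'\in\mathbb Q}\ \Omega\setminus H(\mathcal R\setminus B_j,\,1-a').$$

Let $\Gamma$ be the tower in (a). If $\Xi(\mu)\in U$, then $\mathbb P_\mu(B(\Gamma,U))>1/2$. Otherwise this probability is less than $1/2$. Thus
$$\Xi^{-1}(U)=H(B(\Gamma,U),1/2).$$
Collect the gauges needed as $U$ runs through a countable base. Since the base separates points, $\Xi$ factors through $u$, and the factor $\Theta$ is $\Sigma^0_k$-measurable.

**Step 2: (b) implies (c).** Fix $i$ and apply Proposition 2.2 to $u_i$. Apply Lemma 2.3 to $\psi_j$ with $\epsilon=1/j$. Choose $N_1<N_2<\cdots$ so that the error probabilities for $\psi_j$, summed over $N\ge N_j$, total at most $2^{-j}$. For $N_j\le N<N_{j+1}$, let $\hat u_{i,N}$ be the estimate of $e_N(y)(\psi_j)$. By the Borel–Cantelli lemma and (2), $\hat u_{i,N}\to u_i(\mu)$ almost surely.

Discard the coins. Let $\mathcal G$ be the set of records on which every $\hat u_{i,N}$ converges and the vector $\ell$ of limits lies in $u(\Omega)$. The map $\ell$ is a pointwise limit of continuous maps, so it is $\Sigma^0_2$-measurable. Therefore $\Theta\circ\ell$ is $\Sigma^0_{k+1}$-measurable on the zero-dimensional space $\mathcal G$. By (F1), it is an iterated limit of continuous maps $f_{n_k,\dots,n_1}:\mathcal G\to\mathcal M$.

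Let $\Gamma_{n_k,\dots,n_1}$ read the record until the values of $f_{n_k,\dots,n_1}$ consistent with the entries read have diameter less than $1/n_1$, and then return one of those values. These algorithms halt on $\mathcal G$ and have iterated limit $\Theta\circ\ell$. Under $\mathbb P_\mu$, this equals $\Xi(\mu)$ almost surely. ∎

**Corollary 2.5.** *If $\mathrm{SCI}_{\rm traj}(\Xi)=1$ and $U\subset\mathcal M$ is open, there is an affine gauge $f:\mathcal S\to[0,1]$ with $f(\nu)=\int f\,dW_\nu$ such that, for $\mu\in\Omega$,*
$$f(\mu)>0\iff\Xi(\mu)\in U.$$

*Proof.* For an almost surely successful tower, write $B(\Gamma,U)=\bigcup_{j\ge1}C_j$ with each $C_j$ closed. Take $f(\nu)=\sum_j2^{-j}\mathbb P_\nu(C_j)$. ∎

This proves necessity in the testing criterion of the main text. For sufficiency, note that the correct hypothesis is a continuous function of $(u_0,u_1)$ on the image of $H_0\cup H_1$.

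### 2.2 Independent runs

Part (a) below is essentially known [5, 6], and part (c) extends [7].

**Theorem 2.6.**

*(a) $\mathrm{SCI}_{\rm runs}(\Xi)\le k$ if and only if $\Xi$ is $\Sigma^0_{k+1}$-measurable in the weak topology. Equivalently, Theorem 2.1(b) holds without the requirement of convexity.*

*(b) $\mathrm{SCI}_{\rm runs}\le\mathrm{SCI}_{\rm traj}\le\mathrm{SCI}_{\rm runs}+1$.*

*(c) The two indices agree if $\Omega$ lies in a countable union of compact subsets of $\mathcal E$.*

*(d) For every $k\ge1$, some function of the mean of an ergodic binary process has $\mathrm{SCI}_{\rm runs}=k$ and $\mathrm{SCI}_{\rm traj}=k+1$.*

*Proof.* **Step 1: Parts (a)–(c).** Upper semicontinuous functions are $\Sigma^0_2$-measurable. So Theorem 2.1(b), with or without convexity, makes $\Xi$ weakly $\Sigma^0_{k+1}$-measurable. Conversely, a $\Sigma^0_{k+1}$ set is built from countably many closed sets, and it becomes $\Sigma^0_k$ once those sets are made open. Their indicators are upper semicontinuous and achieve this.

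If $C\subset\mathcal E$ is compact, then $1_C$ is also convex, since $C$ consists of extreme points. Under the hypothesis of (c), every closed subset of $\Omega$ is a countable union of sets $C\cap\Omega$. In that case, $\mathrm{SCI}_{\rm traj}\le k$ is equivalent to $\Sigma^0_{k+1}$-measurability.

Independent runs form a process with alphabet $\mathcal Y$ and law $\mu^{\otimes\mathbb N}$. The map $\nu\mapsto\nu^{\otimes\mathbb N}$ is a homeomorphism from $\mathcal S$ onto a compact set of ergodic laws. This gives (a), (c) and the first inequality in (b). The second inequality holds because countably many continuous affine gauges induce the weak topology.

**Step 2: Part (d).** Let $A=\{0,1\}$ and $K_p=\{\nu\in\mathcal S:\nu(y_0=1)=p\}$ for $0<p<1$. The laws $\nu^{[L]}$ show that $\mathcal E\cap K_p$ is a dense $G_\delta$ in $K_p$. A law in $K_p$ can be moved to $K_{p'}$ by mixing in a constant sequence with weight at most $|p-p'|/\min(p,1-p)$. In particular, $\{p:V\cap K_p\ne\emptyset\}$ is open whenever $V\subset\mathcal S$ is open.

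As in the theory of category quantifiers [17], define
$$\Lambda(B,a,V)=\big\{p:\{\nu\in V\cap K_p:\mathbb P_\nu(B)>a\}\text{ is nonmeager in }K_p\big\}.$$
We claim that this set is $\Sigma^0_j$ whenever $B\in\Sigma^0_{j+1}$ and $j\ge1$.

Write $B$ as an increasing union of $\Pi^0_j$ sets $B_i$. Then $p\in\Lambda(B,a,V)$ if and only if there are $i$, a rational $a'>a$ and a basic open set $V'\subset V$ meeting $K_p$, such that $\mathbb P_\nu(B_i)\ge a'$ for comeager many $\nu\in V'\cap K_p$. For $j\ge2$, the last condition says that $p\notin\Lambda(\mathcal R\setminus B_i,1-a',V')$, so induction applies.

For $j=1$, (1) gives $\mathbb P_\nu(B_i)\ge a'$ on all of $V'\cap K_p$. Choose a small ball $V''\subset V'$ centered at a point of $V'\cap K_p$. If $p'$ is close to $p$, then $V''\cap K_{p'}$ is nonempty. Each of its elements $\nu'$ can be moved into $V'\cap K_p$ using a weight $t<a'-a$. Thus
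$$a'\le(1-t)\,\mathbb P_{\nu'}(B_i)+t,$$
and so $\mathbb P_{\nu'}(B_i)>a$. Hence $p'\in\Lambda(B,a,V)$, and this set is open.

Now let $\Xi=\Phi(p)$ on $\mathcal E\cap K_p$. If a tower $\Gamma$ of height $k$ learns $\Xi$, then $\Phi^{-1}(U)=\Lambda(B(\Gamma,U),1/2,\mathcal S)$ is $\Sigma^0_k$. Take $\Phi$ to be the indicator of a $\Pi^0_k$ subset of $(0,1)$ that is not $\Sigma^0_k$. Then $\mathrm{SCI}_{\rm traj}>k$, whereas $\mathrm{SCI}_{\rm runs}\le k$ by (a). Part (b) gives the stated values. ∎

### 2.3 Koopman spectra and forecasts

Let $A=[-1,1]$ and $\Omega=\mathcal E$. The spectral measure $\sigma_\nu$ on the unit circle $\mathbb T$ is determined by $\int\lambda^n\,d\sigma_\nu=\nu(y_0y_{|n|})$. It depends continuously and affinely on $\nu$. Set
$$E_m(\nu)=\max_{\#J\le m}\sigma_\nu(J),\qquad E_{\rm pp}=\sup_mE_m,\qquad R(\nu)=\inf_{n,h}\nu\big((y_n-h(y_0,\dots,y_{n-1}))^2\big).$$
Here $h$ ranges over continuous functions. Define $R_{\rm lin}$ in the same way with $h$ linear. We regard the empty support as an isolated point of the Hausdorff space.

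**Theorem 2.7.** *The indices of $\sigma$, $\operatorname{supp}\sigma$, $E_m$, $R$, $R_{\rm lin}$, $E_{\rm pp}$, and of the decision whether $\sigma$ is purely atomic, are those in Table 1.*

*Proof.* **Step 1: Upper bounds.** The Fourier coefficients of $\sigma$ are gauges. The function $E_m$ is convex as a supremum of affine functions, and it is upper semicontinuous by compactness of $\mathbb T^m$.

The function $R$ is an infimum of continuous functions. In the two-sided extension it equals $\mathbb E(y_0-\mathbb E[y_0\mid\text{past}])^2$. The past determines the ergodic component, so $R$ is affine and is therefore a gauge.

For the support, let $O\subset\mathbb T$ be open. The condition $\operatorname{supp}\sigma\cap O\ne\emptyset$ is weakly open. The condition $\operatorname{supp}\sigma\subset O$ holds if and only if $\sigma(\mathbb T\setminus J)=0$ for some finite union $J\subset O$ of closed rational arcs. Each set $\{\nu:\sigma_\nu(\mathbb T\setminus J)=0\}$ is a closed face of $\mathcal S$, so its indicator is a gauge. These two types of condition generate the Hausdorff topology.

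The function $R_{\rm lin}$ is upper semicontinuous, so Theorem 2.6 gives one limit from independent runs and two from a trajectory. The function $E_{\rm pp}$ is a $\Sigma^0_2$-measurable function of the $E_m$. Finally, the condition $E_{\rm pp}=\sigma(\mathbb T)$ is $G_\delta$ in the $E_m$ and $\sigma(\mathbb T)$. Theorem 2.1 gives the remaining upper bounds.

**Step 2: Linear forecasts need two limits.** Let $K$ be the compact set of stationary laws on $\{\pm1\}^{\mathbb N}$ that are invariant under a global change of sign and satisfy $\nu(y_0y_n)=0$ for $n\ge1$. On $K$, the spectral measure is flat and $R_{\rm lin}=1$. If $\nu\in K$, then $\nu^{[L]}\in K$. So $\mathcal E\cap K$ is a dense $G_\delta$ in $K$.

We construct a second approximation of $\nu\in K$. Draw one word $w$ of length $L$ from $\nu$, together with independent uniform angles $\theta$ and $\alpha$. Put $s_j=\operatorname{sign}\cos(\theta+j\alpha)$, concatenate $s_0w,s_1w,\dots$, and shift by a uniform offset. The signs $s_j$ are pairwise independent and fair, and each block has the law of $w$. The resulting stationary law therefore lies in $K$ and tends to $\nu$ as $L\to\infty$.

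Given $w$ and an irrational $\alpha/2\pi$, the process is a factor of a tower of height $L$ over an irrational rotation. It is ergodic with purely atomic spectrum, so it has $R_{\rm lin}=0$ by Szegő's theorem. Thus mixtures of ergodic laws with $R_{\rm lin}=0$ are dense in $K$.

Suppose that one limit suffices, and take $f$ from Corollary 2.5 for the condition $R_{\rm lin}>1/2$. Then $f$ vanishes on these mixtures. The $G_\delta$ set $K\cap\{f=0\}$ is therefore dense in $K$, so it meets $\mathcal E$. But $f>0$ on $\mathcal E\cap K$, a contradiction.

This argument uses only the flat and the purely atomic laws, so one limit cannot separate these two classes. All the laws involved arise from invariant measures of one Smale horseshoe with one smooth observable.

**Step 3: The last two rows.** Choose $\beta_{i,n}>0$, for $i\ge1$ and $n\ge0$, that are rationally independent together with $2\pi$ and satisfy $\sum_n\beta_{i,n}<\infty$. Take independent uniform phases $\theta_{i,n}$ and fair signs $\varepsilon_i$. For a binary array $c$ with $c_{i,0}=1$, define
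$$s_{i,n}(t)=\operatorname{sign}\cos(\theta_{i,n}+t\beta_{i,n}),\qquad y^{(i)}_t=\varepsilon_i\prod_{n:\,c_{i,n}=1}s_{i,n}(t)s_{i,n}(0),\qquad y_t=\sum_i2^{-i}y_t^{(i)}.$$
The $n$th factor equals $-1$ with probability at most $t\beta_{i,n}$. Hence the products are defined almost surely, and the law $\mu_c$ of $y$ depends continuously on $c$. This law is stationary, since it comes from a skew product over the rotation of the phases.

The spectral measure of $y$ is $\sum_i4^{-i}\sigma^{(i)}$, where $\sigma^{(i)}$ is the convolution of the spectral measures of the selected square waves. Each of these is purely atomic, with atoms of mass at most $1/2$. If row $i$ of $c$ has finitely many ones, then $\sigma^{(i)}$ is purely atomic. Otherwise it has no atoms. Indeed, by rational independence a convolution of $N$ factors has atoms of mass at most $2^{-N}$, and further convolution cannot increase this bound.

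We check that $\mu_c$ is ergodic. In a finite row, the sign $\varepsilon_i\prod_ns_{i,n}(0)$ can be absorbed into $\theta_{i,0}$. So only infinite rows need a sign coordinate. The $L^2$ space of the resulting skew product is spanned by characters of the phases multiplied by finite products of these signs. If a sign occurs, the spectral measure is a translate of a convolution of atomless measures $\sigma^{(i)}$. Invariant functions therefore depend only on the phases, and hence are constant.

It follows that
$$E_{\rm pp}(\mu_c)=\sum_i4^{-i}\,1\{\text{row }i\text{ has finitely many ones}\}.$$
This function of $c$ is nowhere continuous, so $E_{\rm pp}$ is not $\Sigma^0_2$-measurable. Moreover, $\sigma$ is purely atomic if and only if every row has finitely many ones. That set of arrays is not $\Sigma^0_3$ [17, 23.A]. Theorem 2.6 gives both lower bounds. ∎

### 2.4 Learning in probability

Say that $\Xi$ is *learnable in probability* if some almost surely halting algorithms $\Gamma_n$ converge to $\Xi(\mu)$ in $\mathbb P_\mu$-probability for every $\mu\in\Omega$.

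**Theorem 2.8.** *Let $\Omega=\mathcal E$ and let $\Xi$ be Borel. Let $\bar\Xi(\nu)$ be the distribution of $\Xi$ under $W_\nu$. Exactly one of the following holds.*

*(a) $\Xi$ is learnable in probability.*

*(b) There is a nonempty compact set $K\subset\mathcal S$ such that $\bar\Xi|_K$ has no point of weak continuity.*

*Proof.* **Step 1: (a) excludes (b).** Each $\Gamma_n$ is continuous $\mathbb P_\nu$-almost everywhere, for every $\nu\in\mathcal S$. So its law under $\mathbb P_\nu$ depends continuously on $\nu$. By dominated convergence over the ergodic components, this law tends to $\bar\Xi(\nu)$. Now apply (F2).

**Step 2: If (b) fails, then (a) holds.** Embed $\mathcal M$ homeomorphically in $[0,1]^{\mathbb N}$. It suffices to learn each coordinate $\xi$ of $\Xi$, since we can then return a nearly closest point of $\mathcal M$. By (F2), the affine functions
$$a(\nu)=\int\xi\,dW_\nu,\qquad b(\nu)=\int\xi^2\,dW_\nu$$
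are of Baire class one, and $a^2\le b$. Every continuous affine function on $\mathcal S$ is a uniform limit of functions $\nu\mapsto\nu(\varphi)$. So (F3) gives $\varphi_n,\varphi_n'\in C(\mathcal Y)$ with $\nu(\varphi_n)\to a(\nu)$ and $\nu(\varphi'_n)\to b(\nu)$, boundedly on $\mathcal S$.

The continuous functions $q_n(\nu)=\nu(\varphi_n)^2-\nu(\varphi_n')$ have a nonpositive pointwise limit. For each $l$, some convex combination of the $q_n$ with $n\ge l$ is less than $1/l$ everywhere. Otherwise, the Hahn–Banach theorem gives a probability measure $Q$ with $\int q_n\,dQ\ge1/l$ for all $n\ge l$, contradicting dominated convergence.

Let $\Phi_l$ and $\Phi'_l$ be the same combinations of the $\varphi_n$ and the $\varphi_n'$. By convexity of the square,
$$\nu(\Phi_l)^2<\nu(\Phi_l')+1/l\quad\text{on }\mathcal S.$$
For all large $N$, this inequality also holds with $e_N(y)$ in place of $\nu$, for every $y$. Choose such an $N_l$ and put $X_l=e_{N_l}(y)(\Phi_l)$. For $\mu\in\mathcal E$,
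$$\mu(X_l)\to\xi(\mu),\qquad\mu(X_l^2)\le\mu(\Phi'_l)+1/l\to\xi(\mu)^2.$$
Thus $X_l\to\xi(\mu)$ in $L^2(\mu)$. If $N_l$ is large enough, Lemma 2.3 evaluates $X_l$ to within $1/l$, except with probability $1/l$. ∎

**Theorem 2.9.** *There are two disjoint sets of ergodic binary processes that can be distinguished in probability, but for which every sequence of algorithms converges to the correct answer with probability at most $1/2$ on some process.*

*Proof.* **Step 1: The simplex.** List the finite sequences of positive integers as $s_0=\emptyset,s_1,\dots$, with parents before children. Let $\Delta_n$ be the simplex with vertices $\rho_s$ and $\zeta_s$, for $s\in\{s_0,\dots,s_n\}$. Put
$$\delta_s=\frac1{|s|+2},\qquad m_s=(1-\delta_s)\rho_s+\delta_s\zeta_s.$$
Map $\Delta_n$ affinely onto $\Delta_{n-1}$ by fixing the old vertices and sending both new vertices to $m_s$, where $s$ is the parent of $s_n$. By (F4), we may identify the inverse limit with $\mathcal S$ for a binary subshift. Each $\rho_s$ and each $\zeta_s$ defines an extreme point.

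An infinite sequence $w$ defines a point $\rho_w$ whose $n$th coordinate is $m_s$, where $s$ is the longest prefix of $w$ among $s_0,\dots,s_n$. This point is also extreme. To see this, suppose that it is the midpoint of $\nu$ and $\nu'$, and let $s_n$ be a nonempty prefix of $w$. The $n$th coordinate of $\nu$ lies on the edge joining the two new vertices. Its previous coordinate therefore agrees with that of $\rho_w$. This happens for infinitely many $n$, so $\nu=\rho_w$.

Let $\Omega$ consist of all these points. Set $\Xi=1$ at the $\zeta_s$ and $\Xi=0$ elsewhere.

**Step 2: Learning in probability.** Let $a_n(\nu)\in[0,1]$ be the total weight of the $\zeta$-vertices in the $n$th coordinate of $\nu$. This function is continuous and affine. Since $\delta_s\to0$ along every branch, $a_n\to\Xi$ on $\Omega$.

Choose a continuous $\varphi_n$ with $|\nu(\varphi_n)-a_n(\nu)|\le1/n$ on $\mathcal S$. For large $N_n$, the variable $e_{N_n}(y)(\varphi_n)$ always lies in $[-2/n,1+2/n]$. Its mean tends to $\Xi(\mu)\in\{0,1\}$, so it converges to $\Xi(\mu)$ in probability. Evaluate it by Lemma 2.3 and round.

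**Step 3: Failure of almost sure learning.** Suppose that $\mathrm{SCI}_{\rm traj}(\Xi)=1$. Corollary 2.5 gives an affine gauge $0\le f\le1$ that vanishes at every $\zeta_s$ and is positive at every $\rho_w$.

Let $\Omega_s$ be the set of points of $\Omega$ whose index extends or equals $s$. As $j\to\infty$, the sets $\Omega_{sj}$ converge uniformly to $m_s$. Indeed, their $n$th coordinates equal $m_s$ whenever $s$, but not its child $sj$, is among $s_0,\dots,s_n$.

If $f\le c$ on $\Omega_s$ with $c>0$, then $f(m_s)\le(1-\delta_s)c$. By upper semicontinuity, $f\le(1-\delta_s/2)c$ on $\Omega_{sj}$ for some $j$. Starting from the empty sequence and repeating, we obtain $w$ with
$$f(\rho_w)\le\prod_{n\ge0}\Big(1-\frac1{2(n+2)}\Big)=0.$$
This is a contradiction. Theorem 2.1 now gives the bound $1/2$. ∎

## 3. Pseudocode for the one-limit learner

**Input:** gauges $u_i$ with $\Xi=\Theta\circ u$ and $\Theta$ continuous; a countable set $\Omega_0\subset\Omega$ with $u(\Omega_0)$ dense in $u(\Omega)$; an index $N$.

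1. For $i\le N$, compute the average $\hat u_{i,N}$ from Step 2 of the proof of Theorem 2.1. Set the other coordinates to zero.
2. Choose $\mu_N\in\Omega_0$ whose image $u(\mu_N)$ is closest to $\hat u$ in a product metric, up to an error $1/N$.

**Output:** $\Xi(\mu_N)$.

Almost surely $u(\mu_N)\to u(\mu)$, so the output converges to $\Xi(\mu)$.
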